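\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\kk{{\bar{k}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Principal polarizations on abelian threefolds]{Principal polarizations on the product of an abelian surface and an elliptic curve over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of S.~Rybakov on irreducible principal polarizations in the isogeny class of the product of a geometrically simple abelian surface and an elliptic curve. The proof needs none of the three side conditions of that theorem and yields a necessary and sufficient criterion. It also shows that the original statement is false in one case, in which the elliptic curve is supersingular. As a consequence, we determine when such a product is isogenous to a Jacobian up to a quadratic twist.
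\end{abstract}

\maketitle

\section{Introduction}
Varieties, morphisms and polarizations are defined over a finite field $k=\FF_q$, where $q=p^n$, unless we say otherwise. A principal polarization is \emph{irreducible} if the polarized variety is not a product of two polarized varieties of positive dimension. The canonical polarization of a Jacobian has this property.

J.-P.~Serre observed that no variety isogenous to $A\times B$ has an irreducible principal polarization if the real Weil polynomials of $A$ and $B$ have resultant $\pm1$. E.~Howe and K.~Lauter refined this obstruction in~\cite{HL}. The products of two elliptic curves that are isogenous to Jacobians were determined in~\cite{HNR}.

S.~Rybakov~\cite{Ry} took up the following case in dimension three. Let $A$ be a geometrically simple abelian surface with Weil polynomial $f_A(t)=t^2h(t+q/t)$, so that $h$ is its real Weil polynomial. Let $B$ be an elliptic curve whose Weil polynomial $f_B(t)=t^2-bt+q$ is irreducible. According to~\cite[Theorem 1.1]{Ry}, for the isogeny class of $A\times B$ to contain a variety with an irreducible principal polarization it is necessary that $h(b)\neq\pm1$, and it is sufficient that some prime divisor $\ell$ of $h(b)$ has three properties:
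\begin{itemize}
\item[(R1)] the discriminant of the field $\End^\circ(B)$ is not $-\ell$;
\item[(R2)] $\ell^2\mid f_B(t_1)$ whenever $t_1$ is a double root of $f_B$ modulo $\ell$;
\item[(R3)] $A$ is ordinary, or $\ell$ is not exceptional.
\end{itemize}
Here $\ell$ is called exceptional if it is inert in $\QQ[t]/(h)$ and $f_A$ is congruent modulo $\ell^2$ to the square of an irreducible polynomial over $\ZZ_\ell$.

We prove the following criterion.

\begin{thm}\label{main}
Let $A$ and $B$ be as above. Then $A\times B$ is isogenous to an abelian variety with an irreducible principal polarization if and only if neither of the following holds:
\begin{itemize}
\item[(a)] $h(b)=\pm1$;
\item[(b)] $B$ is supersingular, $q$ is a square, and $h(b)=\pm\sqrt q$.
\end{itemize}
If neither holds, the polarization can be chosen irreducible over $\kk$.
\end{thm}

This contains the necessity part of Rybakov's theorem. Outside case~(b) it also contains the sufficiency part, with (R1)--(R3) removed. In particular, it contains that theorem in full when $\ell\neq p$, when $B$ is ordinary, and when $q$ is not a square. Case~(b) cannot be included: the sufficiency part, as stated in~\cite{Ry}, is false there.

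\begin{rem}
Here is a counterexample. Take $q=9$ and
\[h(t)=t^2+4t-3,\qquad f_A(t)=t^4+4t^3+15t^2+36t+81,\qquad b=0.\]
The polynomial $h$ is irreducible, with roots in $(-6,6)$. The coefficients $a_1=4$ and $a_2=15$ of $f_A$ satisfy $p\nmid a_1$ and $\sqrt q\mid a_2$, and $(a_2+2q)^2-4qa_1^2=3^3\cdot19$ is not a square in $\QQ_3$. By~\cite[Theorems 2.9 and 2.15]{MN}, these conditions make $f_A$ the Weil polynomial of a geometrically simple surface. A supersingular curve with $f_B=t^2+9$ exists by~\cite[Theorem 4.1]{Wa}.

The prime $\ell=3$ divides $h(b)=-3$ and satisfies (R1)--(R3): the discriminant is $-4$, we have $9\mid f_B(t_1)$ for $3\mid t_1$, and $3$ splits in $\QQ(\sqrt7)$. Nevertheless, we are in case~(b). The step of~\cite{Ry} that fails is the assertion that $B[p]$ embeds in $A$ when $p$ divides $b$ and $h(b)$. Such an embedding exists over $\kk$, but not always over $k$.
\end{rem}

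The proof in~\cite{Ry} glues a polarization of $A$ to one of $B$. It finds a suitable kernel on $A$ by Howe's theory of Grothendieck groups of finite group schemes~\cite{How96}, separately for each factorization type of $f_B$ modulo $\ell$, uses Deligne modules at exceptional primes, and then adjusts the Weil pairings. We work on the threefold from the start. One formula gives, for every $\ell\neq p$ dividing $h(b)$, a self-dual $\ell$-adic lattice that is not a product. The obstruction to realizing it by a principal polarization is a pair of signs, and both signs can be corrected by multiplying the local pairings by scalar units. This is done in Section~\ref{S3}. The two lemmas of Section~\ref{S4} are needed only when $B$ is supersingular and $|h(b)|$ is a power of $p$.

Several ingredients come from earlier work. The description of an isogeny class by lattices goes back to Tate and Waterhouse~\cite{Ta,Wa}. Its adelic form, with polarizations taken up to scalars, is that of Kottwitz~\cite{Ko}; see also~\cite{AAGG}. Measuring the obstruction to a principal polarization by an Artin symbol is Howe's idea~\cite{How95,How96}; see also~\cite{HMNR}. The self-duality in Lemma~\ref{away} is an explicit form of the Gorenstein property of the order generated by Frobenius and Verschiebung~\cite{CS,How22}. Section~\ref{S4} adapts the use of twisted supersingular Dieudonn\'e modules in~\cite[Sections 8 and 9]{HNR}, and the argument for case~(a) is Serre's.

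Serre deduced from~\cite{OU} and the Torelli theorem that a principally polarized threefold over $k$ which is irreducible over $\kk$ is a Jacobian or the quadratic twist of one~\cite[Appendix]{La}. Twisting replaces $h(t)$ by $h(-t)$ and $b$ by $-b$, so it does not affect (a) and (b). Theorem~\ref{main} therefore gives the following form of~\cite[Theorem 1.3]{Ry}.

\begin{thm}
The Jacobian of some smooth curve of genus $3$ over $k$ is isogenous to $A\times B$ or to its quadratic twist if and only if neither {\rm(a)} nor {\rm(b)} holds.\qed
\end{thm}

\section{Preliminaries}
\subsection{The Frobenius field of the surface}
A supersingular surface is not geometrically simple, so $A$ has $p$-rank $1$ or $2$. A simple surface of positive $p$-rank has irreducible Weil polynomial~\cite[Theorem 2.9]{MN}. Thus $K=\QQ[t]/(f_A)$ is a quartic CM-field with real subfield $K^+\cong\QQ[t]/(h)$, and $h(b)\neq0$. The same fact, applied over the finite extensions of $k$, shows that no quotient of two distinct roots of $f_A$ is a root of unity.

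Let $\pi\in K$ be the class of $t$, and put $\delta=(\pi-\bar\pi)^2$, so that $K=K^+(\sqrt\delta)$. The next lemma expresses the well-known fact that $K$ is not biquadratic.

\begin{lemma}\label{nonsquare}
The integer $D=N_{K^+/\QQ}(\delta)$ is positive and is not a square.
\end{lemma}
\begin{proof}
Let $\pi_1,\bar\pi_1,\pi_2,\bar\pi_2$ be the roots of $f_A$, where $\bar\pi_i=q/\pi_i$. Then $D=d^2$ for the nonzero real number $d=(\pi_1-\bar\pi_1)(\pi_2-\bar\pi_2)$. Suppose that $d\in\QQ$, and embed $\overline\QQ$ in $\overline\QQ_p$.

If $A$ is ordinary, label the roots so that $\pi_1$ and $\pi_2$ are $p$-adic units. The number
\[\frac{\pi_1}{\pi_2}+\frac{\pi_2}{\pi_1}=\frac{\pi_1\bar\pi_2+\bar\pi_1\pi_2}{q}=\frac{h(0)-d}{2q}\]
is rational by the third expression, integral away from $p$ by the second, and integral at $p$ by the first. It is therefore an integer in $[-2,2]$, and $\pi_1/\pi_2$ is a root of unity, a contradiction.

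If $A$ has $p$-rank $1$, let $\pi_1$ be the only unit root. Then $\pi_1\in\QQ_p$. Hence $\pi_2+\bar\pi_2$ and $\pi_2-\bar\pi_2=d/(\pi_1-\bar\pi_1)$ lie in $\QQ_p$, and so does $\pi_2$. The $\pi_2$-eigenspace of Frobenius in the rational Dieudonn\'e module of $A$ is then an isocrystal of dimension $1$ and slope $1/2$. But the slope of a one-dimensional isocrystal is an integer.
\end{proof}

\subsection{Lattices and pairings}\label{lattices}
Put $X=A\times B$ and $K_B=\QQ[t]/(f_B)$, and let $F$ be the Frobenius endomorphism of $X$. Since $f_Af_B$ is separable,
\[E=\End^\circ(X)=\QQ[F]=K\times K_B.\]
Complex conjugation sends $F$ to $\bar F=q/F$, and its fixed algebra is $E^+=K^+\times\QQ$. We write $E_\ell=E\otimes\QQ_\ell$ and $E^+_\ell=E^+\otimes\QQ_\ell$. The element $\beta=F+\bar F$ has minimal polynomial $h(t)(t-b)$, and
\[\eps=h(\beta)/h(b)\in E^+\]
is the projection of $X$ onto $B$.

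For $\ell\neq p$, let $T_\ell(X)$ be the Tate module. Let $T_p(X)$ be the covariant Dieudonn\'e module over the ring $W$ of Witt vectors of $k$. It has a $\sigma$-linear operator $\Phi$ and the operator $\Psi=p\Phi^{-1}$, where $\sigma$ is the Frobenius automorphism of $W$; here $\Psi^n=F$ and $\Phi^n=\bar F$. For every prime $\ell$, put $V_\ell=T_\ell(X)\otimes\QQ$.

By a \emph{lattice} in $V_\ell$ we mean a full $\ZZ_\ell$-lattice stable under $F$ if $\ell\neq p$, and a full $W$-lattice stable under $\Phi$ and $\Psi$ if $\ell=p$. By a \emph{pairing} we mean a nondegenerate alternating bilinear form $e$, with values in $\QQ_\ell$ or $W[1/p]$ respectively, such that
\[e(Fv,Fw)=q\,e(v,w)\ \ (\ell\neq p),\qquad e(\Phi v,\Phi w)=p\,e(v,w)^\sigma\ \ (\ell=p).\]
These identities imply that $e(xv,w)=e(v,\bar xw)$ for $x\in E_\ell$. We use the same terms for $\Phi$-stable subspaces of $V_p$. Call a lattice \emph{principal} if it is self-dual for some pairing, and \emph{split} if it is stable under $\eps$.

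Fix a polarization $\lambda$ of $X$, of any degree. It gives a pairing $e_\ell$ on each $V_\ell$, and $T_\ell(X)$ is self-dual for $e_\ell$ when $\ell\nmid\deg\lambda$. We need three standard facts; see~\cite{Ta,Wa,WM}, \cite[\S\S20, 21, 23]{Mum} and~\cite[Section 1.4]{CCO}.
\begin{enumerate}
\item[(F1)] Given lattices $T_\ell\subset V_\ell$ with $T_\ell=T_\ell(X)$ for almost all $\ell$, there is an abelian variety $J$ with a quasi-isogeny $J\to X$ that identifies $T_\ell(J)$ with $T_\ell$ for all $\ell$.
\item[(F2)] If $\alpha\in E^+$ is totally positive, then $\lambda\alpha$ is a positive rational multiple of a polarization. Its pullback to $J$ is a principal polarization if every $T_\ell(J)$ is self-dual for $e_\ell(\alpha v,w)$.
\item[(F3)] (Tate.) The algebra of linear endomorphisms of $V_\ell$ that commute with $F$ (with $\Phi$, if $\ell=p$) is $E_\ell$.
\end{enumerate}
Every pairing on $V_\ell$ can be written as
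\begin{equation}\label{allpairings}
e_\ell(av,w),\qquad a\in(E^+_\ell)^\times.
\end{equation}
Indeed, it has this form for some linear automorphism $a$. Compatibility with $F$ or $\Phi$ gives $a\in E_\ell$ by (F3), and $a=\bar a$ because both forms are alternating.

\subsection{Two quadratic characters}
Let $L=L^+(\sqrt\gamma)$ be a CM-field. For a finite id\`ele $a$ of $L^+$, define
\[\chi_L(a)=\prod_{v\nmid\infty}(a_v,\gamma)_v\in\{\pm1\},\]
where $(\ ,\ )_v$ is the Hilbert symbol. The class field theory used in the next two lemmas can be found in~\cite[Chapters VI and VII]{CF}.

\begin{lemma}\label{norm}
If $\chi_L(a)=1$, then $a=\alpha x\bar x$, where $\alpha\in L^+$ is totally positive and $x$ is a finite id\`ele of $L$.
\end{lemma}
\begin{proof}
Extend $a$ by $1$ at the real places. This id\`ele has trivial Artin symbol for $L/L^+$. By the reciprocity law, it is the product of some $\alpha\in(L^+)^\times$ and the norm of an id\`ele of $L$. At each real place $\alpha^{-1}$ is then a norm from $\mathbb C$, so it is positive.
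\end{proof}

We regard $\widehat\ZZ^\times=\prod_\ell\ZZ_\ell^\times$ as a group of finite id\`eles of both $K^+$ and $\QQ$.

\begin{lemma}\label{signs}
The map $(\chi_K,\chi_{K_B})\colon\widehat\ZZ^\times\to\{\pm1\}^2$ is surjective.
\end{lemma}
\begin{proof}
For $u\in\widehat\ZZ^\times$, the projection formula for Hilbert symbols gives
\[\chi_K(u)=\prod_\ell\prod_{v\mid\ell}(u_\ell,\delta)_v=\prod_\ell(u_\ell,D)_\ell.\]
By Lemma~\ref{nonsquare}, $\QQ(\sqrt D)$ is a quadratic field, so it is ramified at some prime $r$. Some unit of $\ZZ_r$ is then not a local norm, and hence $\chi_K$ is nontrivial on $\widehat\ZZ^\times$. Since $D>0$ and $b^2-4q<0$, the product formula shows that $u=-1$ maps to $(1,-1)$. The image is therefore the whole group.
\end{proof}

\section{Polarizations from self-dual lattices}\label{S3}
We first construct principal lattices at all primes, and then assemble them.

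\begin{lemma}\label{away}
For $\ell\neq p$, the space $V_\ell$ contains a principal lattice. If $\ell$ divides $h(b)$, it can be chosen non-split.
\end{lemma}
\begin{proof}
The characteristic polynomial of $F$ is separable, so we may identify the $E_\ell$-module $V_\ell$ with $E_\ell=E_\ell^+\oplus E_\ell^+F$. Put
\[T=\ZZ_\ell[\beta]\oplus\ZZ_\ell[\beta]F,\qquad e(x+yF,\,x'+y'F)=\tau(xy'-yx'),\]
where $\tau\colon E^+_\ell\to\QQ_\ell$ takes the coefficient of $\beta^2$ in the basis $1,\beta,\beta^2$. Since $F^2=\beta F-q$, multiplication by $F$ preserves $T$ and has determinant $q$ over $E^+_\ell$. It thus multiplies the alternating form $e$ by $q$. The matrix $(\tau(\beta^{i+j}))_{0\le i,j\le2}$ is integral, with ones on the antidiagonal and zeros above it. Hence $e$ is a pairing for which $T$ is self-dual.

Finally, $1$ and $F$ lie in $T$, while $e(\eps\cdot1,F)=\tau(\eps)=1/h(b)$. So $\eps T\not\subset T$ if $\ell$ divides $h(b)$.
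\end{proof}

At $p$ we have the decomposition
\[V_p=N\oplus N'\oplus N_A\oplus N_B.\]
Here $N$ and $N'$ come from the \'etale and multiplicative parts of $X[p^\infty]$, while $N_A$ and $N_B$ come from the parts of slope $1/2$ of $A[p^\infty]$ and $B[p^\infty]$. Each of $N_A$ and $N_B$ has dimension $0$ or $2$. The spaces $N\oplus N'$, $N_A$ and $N_B$ are mutually orthogonal for $e_p$, and $N$ and $N'$ are isotropic and dual to each other.

\begin{lemma}\label{atp}
The space $V_p$ contains a principal lattice. If $B$ is ordinary and $p$ divides $h(b)$, it can be chosen non-split.
\end{lemma}
\begin{proof}
The sum of any lattice $M\subset N$ and its dual in $N'$ is self-dual. Any lattice in $N_A$ or $N_B$ is self-dual for a multiple of $e_p$ by a power of $p$, because an alternating form on a plane is a multiple of the determinant. The orthogonal sum of these three pieces is principal.

It remains to choose $M$. An \'etale $p$-divisible group is equivalent to its Tate module with the Galois action. So the lattices in $N$ correspond, compatibly with $\eps$, to the $F$-stable $\ZZ_p$-lattices in
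\[\QQ\otimes\varprojlim X[p^i](\kk)\cong\QQ_p[t]/(g_Ag_B),\]
where $g_A,g_B\in\ZZ_p[t]$ are the monic factors of $f_A,f_B$ formed by the unit roots. Let $M$ correspond to $\ZZ_p[t]/(g_Ag_B)$. If $\eps M\subset M$, then some polynomial in $\ZZ_p[t]$ is congruent to $0$ modulo $g_A$ and to $1$ modulo $g_B$. Thus $g_A$ and $g_B$ have no common root modulo $p$. But
\[f_A\equiv t^2h(t),\qquad f_B\equiv t(t-b)\pmod p,\]
so $b$ is such a root when $p\nmid b$ and $p\mid h(b)$.
\end{proof}

\begin{prop}\label{global}
Suppose that $V_r$ contains a non-split principal lattice $T_r$ for some prime $r$. Then $X$ is isogenous to a variety with a principal polarization that is irreducible over $\kk$.
\end{prop}
\begin{proof}
By Lemmas~\ref{away} and~\ref{atp}, we can complete $T_r$ to a family of principal lattices $T_\ell\subset V_\ell$, taking $T_\ell=T_\ell(X)$ for $\ell\nmid r\deg\lambda$. By~\eqref{allpairings}, each $T_\ell$ is self-dual for a form $e_\ell(a_\ell v,w)$, and we may take $a_\ell=1$ for almost all $\ell$. Then $a=(a_\ell)$ is a finite id\`ele of $E^+=K^+\times\QQ$.

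Multiplying $a$ by an element of $\widehat\ZZ^\times$ keeps every $T_\ell$ self-dual. By Lemma~\ref{signs} we may therefore assume that $\chi_K$ and $\chi_{K_B}$ take the value $1$ on the respective components of $a$. Lemma~\ref{norm} now gives $a=\alpha x\bar x$, with $\alpha\in E^+$ totally positive and $x=(x_\ell)$ a finite id\`ele of $E$. Since
\[e_\ell(\alpha x_\ell v,\,x_\ell w)=e_\ell(a_\ell v,w),\]
the lattice $x_\ell T_\ell$ is self-dual for $e_\ell(\alpha v,w)$. For almost all $\ell$ the order $\ZZ_\ell[F]$ is maximal and $x_\ell$ is a unit in it, so that $x_\ell T_\ell=T_\ell(X)$. By (F1) and (F2), there is a principally polarized variety $J$ isogenous to $X$ with $T_\ell(J)=x_\ell T_\ell$ for all $\ell$.

Suppose that over $\kk$ the variety $J$ is a product of a surface and an elliptic curve. As $A$ is geometrically simple, the factors are the images of $A$ and $B$, and the projection onto the second one is $\eps$. So $\eps$ is an endomorphism of $J$ over $\kk$, and it is defined over $k$ because a multiple of it is. Then $\eps$ preserves $x_rT_r$. It commutes with $x_r$, so it preserves $T_r$, contrary to the hypothesis.
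\end{proof}

\section{Supersingular factors and the main theorem}\label{S4}
Until the proof of Theorem~\ref{main}, assume that $B$ is supersingular, that is, $p\mid b$, and that $p\mid h(b)$. Then $p\mid h(0)$, so $A$ has $p$-rank $1$, and both $N_A$ and $N_B$ have dimension $2$. The trace of $\Phi^n$ on $N_B$ is $b$. Its trace $s$ on $N_A$ is a root of $h$, and the other root of $h$ is a $p$-adic unit. Hence
\begin{equation}\label{val}
v_p(h(b))=v_p(s-b).
\end{equation}

Let $M$ be a lattice in $N_A$ or $N_B$, and let $e$ be a pairing for which it is self-dual. Since the slope is $1/2$, the quotient $M/\Phi M$ has length $1$, and $\Phi$ is nilpotent on the plane $M/pM$. It follows that $\Phi^2M=pM$. Thus $U=\Phi^2/p=\Psi^{-1}\Phi$ is a $\sigma^2$-linear bijection of $M$ commuting with $\Phi$.

For $v\in M\setminus\Phi M$, the vectors $v$ and $\Phi v$ form a basis of $M$. Define $c=c(v)\in k^\times$ by either of the equivalent congruences
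\begin{equation}\label{defc}
Uv\equiv cv\pmod{\Phi M},\qquad \Phi v\equiv\Psi(cv)\pmod{pM}.
\end{equation}
The first shows that multiplying the class of $v$ in $M/\Phi M$ by $z\in k^\times$ multiplies $c$ by $z^{p^2-1}$. So the values $c(v)$ fill one coset
\[[M]\in k^\times/(k^\times)^{p^2-1}.\]
The second shows that $[M]$ depends only on the Dieudonn\'e module $M/pM$. The number $e(v,\Phi v)$ is a unit, and $e(v,\Phi v)^\sigma=e(\Phi v,Uv)$ by the definition of a pairing. Reducing modulo $p$, we get
\begin{equation}\label{cform}
c(v)\equiv-e(v,\Phi v)^{p-1}\pmod p.
\end{equation}

\begin{lemma}\label{classes}
Let $M_A\subset N_A$ and $M_B\subset N_B$ be lattices.
\begin{enumerate}
\item If $n$ is odd, then $[M_A]=[M_B]$.
\item If $n$ is even, then $\sqrt q$ divides $h(b)$. Moreover, $p\sqrt q$ divides $h(b)$ if and only if $[M_A]$ equals $[M_B]$ or $[\Phi M_B]$.
\end{enumerate}
\end{lemma}
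\begin{proof}
For odd $n$ we have $\gcd(p^2-1,q-1)=p-1$. By~\eqref{cform}, both cosets are then the coset of $-1$.

For even $n$, raising to the power $(q-1)/(p^2-1)$ embeds the group $k^\times/(k^\times)^{p^2-1}$ in $k^\times$. Let $\zeta(M)$ be the image of $[M]$. The linear automorphism $U^{n/2}=\Phi^n/\sqrt q$ of $M$ acts on $M/\Phi M$ by
\[c^{1+p^2+\dots+p^{n-2}}=\zeta(M),\]
and likewise on $\Phi M/pM$ by $\zeta(\Phi M)$. It preserves $e$, so its determinant is $1$ and $\zeta(\Phi M)=\zeta(M)^{-1}$. Taking traces, we see that $s/\sqrt q$ and $b/\sqrt q$ are integral, and that modulo $p$
\[s/\sqrt q\equiv\zeta(M_A)+\zeta(M_A)^{-1},\qquad b/\sqrt q\equiv\zeta(M_B)+\zeta(M_B)^{-1}.\]
These residues agree if and only if $\zeta(M_A)=\zeta(M_B)^{\pm1}$. Now apply~\eqref{val}.
\end{proof}

\begin{lemma}\label{ssglue}
If $[M_A]=[M_B]$ for some lattices $M_A\subset N_A$ and $M_B\subset N_B$, then $V_p$ contains a non-split principal lattice.
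\end{lemma}
\begin{proof}
Let $M_A$ and $M_B$ be self-dual for pairings $e_A$ and $e_B$. Choose $v_A\in M_A\setminus\Phi M_A$ and $v_B\in M_B\setminus\Phi M_B$ with $c(v_A)=c(v_B)$. By~\eqref{cform}, the ratio of $e_A(v_A,\Phi v_A)$ to $e_B(v_B,\Phi v_B)$ reduces to an element of $\FF_p^\times$. After multiplying $e_B$ by an integer prime to $p$, we may assume that this element is $-1$. Put
\[P=M_A\oplus M_B,\qquad v=v_A+v_B,\qquad T=Wv+W\Phi v+pP.\]
Then $T$ is stable under $\Phi$ because $\Phi^2P=pP$, and under $\Psi$ by~\eqref{defc}. The plane $T/pP$ is isotropic for $e_A\oplus e_B$ in the four-dimensional space $P/pP$, so it is its own orthogonal complement. This means that $T$ is self-dual for $p^{-1}(e_A\oplus e_B)$. Moreover, $\eps v=v_B\notin T$. Adding to $T$ a self-dual lattice in $N\oplus N'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that neither (a) nor (b) holds. By Proposition~\ref{global}, it is enough to find one non-split principal lattice. If a prime $\ell\neq p$ divides $h(b)$, Lemma~\ref{away} provides it. Otherwise $h(b)=\pm p^j$ with $j\geq1$. If $B$ is ordinary, we use Lemma~\ref{atp}. If $B$ is supersingular, then $j\neq n/2$ because (b) fails. By Lemma~\ref{classes} there are then lattices with $[M_A]=[M_B]$, and we use Lemma~\ref{ssglue}.

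Conversely, let $J$ be isogenous to $X$, and let $\mu$ be an irreducible principal polarization of $J$. Let $i\colon B'\to J$ be the inclusion of the image of $B$. The kernel of $i^\vee$ is $(J/B')^\vee$, so $A'=\ker(i^\vee\mu)$ is an abelian surface isogenous to $A$. The scheme $A'\cap B'$ is the kernel of the polarization $i^\vee\mu i$ of the elliptic curve $B'$. Hence
\[A'\cap B'=B'[m]\]
for some $m\geq1$. If $m=1$, then $J=A'\times B'$, and $\mu$ is a product because $\Hom(A,B)=0$. So $m>1$. The endomorphism $h(\beta)$ of $J$ vanishes on $A'$ and acts on $B'$ as $h(b)$. Therefore $m$ divides $h(b)$, which rules out~(a).

If (b) holds, then $p\mid m$, and $B'[p]\subset A'[p]$. The group scheme $B'[p]$ is local with local dual and has order $p^2$, so it is the whole local-local part of $A'[p]$. Consequently the lattices $M_A\subset N_A$ and $M_B\subset N_B$ given by $A'$ and $B'$ have isomorphic reductions modulo $p$, and $[M_A]=[M_B]$. By Lemma~\ref{classes}, $p\sqrt q$ divides $h(b)=\pm\sqrt q$, which is impossible.
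\end{proof}

\begin{thebibliography}{HMNR}

\bibitem[AAGG]{AAGG} J.~D.~Achter, S.~A.~Altu\u{g}, L.~Garcia, J.~Gordon, \emph{Counting abelian varieties over finite fields via Frobenius densities}, arXiv:1905.11603.

\bibitem[CF]{CF} J.~W.~S.~Cassels, A.~Fr\"ohlich (eds.), \emph{Algebraic number theory}, Academic Press, 1967.

\bibitem[CS]{CS} T.~G.~Centeleghe, J.~Stix, \emph{Categories of abelian varieties over finite fields, I: Abelian varieties over $\FF_p$}, Algebra Number Theory 9 (2015), 225--265.

\bibitem[CCO]{CCO} C.-L.~Chai, B.~Conrad, F.~Oort, \emph{Complex multiplication and lifting problems}, Math. Surveys Monogr. 195, AMS, 2014.

\bibitem[How95]{How95} E.~W.~Howe, \emph{Principally polarized ordinary abelian varieties over finite fields}, Trans. Amer. Math. Soc. 347 (1995), 2361--2401.

\bibitem[How96]{How96} E.~W.~Howe, \emph{Kernels of polarizations of abelian varieties over finite fields}, J. Algebraic Geom. 5 (1996), 583--608.

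\bibitem[How20]{How22} E.~W.~Howe, \emph{Variations in the distribution of principally polarized abelian varieties among isogeny classes}, arXiv:2005.14365.

\bibitem[HL]{HL} E.~W.~Howe, K.~E.~Lauter, \emph{New methods for bounding the number of points on curves over finite fields}, in: Geometry and arithmetic, EMS, 2012; arXiv:1202.6308.

\bibitem[HMNR]{HMNR} E.~W.~Howe, D.~Maisner, E.~Nart, C.~Ritzenthaler, \emph{Principally polarizable isogeny classes of abelian surfaces over finite fields}, Math. Res. Lett. 15 (2008), 121--127.

\bibitem[HNR]{HNR} E.~W.~Howe, E.~Nart, C.~Ritzenthaler, \emph{Jacobians in isogeny classes of abelian surfaces over finite fields}, Ann. Inst. Fourier 59 (2009), 239--289.

\bibitem[Ko]{Ko} R.~E.~Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem[La]{La} K.~Lauter, \emph{Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields}, with an appendix by J.-P.~Serre, J. Algebraic Geom. 10 (2001), 19--36.

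\bibitem[MN]{MN} D.~Maisner, E.~Nart, \emph{Abelian surfaces over finite fields as Jacobians}, with an appendix by E.~W.~Howe, Experiment. Math. 11 (2002), 321--337.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[OU]{OU} F.~Oort, K.~Ueno, \emph{Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 377--381.

\bibitem[Ry]{Ry} S.~Rybakov, \emph{Principal polarizations on products of abelian varieties over finite fields}, arXiv:2404.00652.

\bibitem[Ta]{Ta} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966), 134--144.

\bibitem[Wa]{Wa} W.~C.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 521--560.

\bibitem[WM]{WM} W.~C.~Waterhouse, J.~S.~Milne, \emph{Abelian varieties over finite fields}, Proc. Sympos. Pure Math. 20, AMS, 1971, 53--64.

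\end{thebibliography}
\end{document}
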